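\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title[Hankel operators between abstract Hardy spaces]
{The theorems of Nehari and Adamyan--Arov--Krein between arbitrary
abstract Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset Y$ be Banach function spaces on the circle. Neither
rearrangement invariance nor boundedness of the Riesz projection is assumed.
We give a necessary and sufficient condition for all bounded Hankel operators
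between the corresponding Hardy spaces to have symbols in the multiplier space
$M(X,Y)$: it suffices to test rational symbols with uniformly separated poles.
In particular, all these operators have bounded symbols exactly when point
evaluations on the two Hardy spaces have comparable norms. We also show that
the Adamyan--Arov--Krein minimax formula holds up to a constant if and only if
$X$ factorizes $Y$. For $X=Y$ it always holds with equality.
\end{abstract}
\keywords{Hankel operator, Nehari theorem, Adamyan--Arov--Krein theorem,
Banach function space, corona theorem}
\subjclass[2020]{47B35, 46E30, 30H10, 30H80}
\maketitle

\section{Introduction}

The Hankel form with symbol $b\in L^1$ is given on the unit circle $\T$ by
\begin{equation}\label{form}
\Gamma_b(f,g)=\int_\T bfg\,dm,\qquad f,g\in H^\infty .
\end{equation}
Two symbols define the same form when their difference belongs to
$H^1_0=zH^1$. Measuring $f$ in a Banach function space $X$ and $g$ in the
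K\"othe dual $Y'$ of another space $Y$, we obtain a Hankel operator between
the Hardy spaces built on $X$ and $Y$. It is bounded whenever $b$ is a
pointwise multiplier from $X$ to $Y$. The basic problem is to decide for which
pairs $X,Y$ there are no other bounded Hankel operators.

This problem goes back to Tolokonnikov and Volberg \cite{TV}. For
rearrangement invariant spaces, Karlovich \cite{K04} treated the case $X=Y$,
and Le\'snik \cite{Les} found two independent sufficient conditions in the
case $X\ne Y$. One is the factorization $X\odot M(X,Y)=Y$ and the other is an
inequality between Boyd indices. He also asked a question on Banach envelopes,
a positive answer to which would have removed both conditions. Karlovich and
Shargorodsky \cite{KS} extended the results of \cite{Les} on Toeplitz
operators to spaces without symmetry. Here we solve the problem for Hankel
operators, for all pairs $X\subset Y$ of Banach function spaces. We also show
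that factorization, although too strong for the Nehari theorem, is exactly the
condition needed for the Adamyan--Arov--Krein theorem.

Sections 2 and 3 contain the notation and some auxiliary facts. Section 4
deals with the following classical result.

\smallskip\noindent
{\bf Nehari theorem \cite{Neh}.} {\it The norm of $\Gamma_b$ on
$H^2\times H^2$ is equal to $\inf\{\|a\|_\infty: a-b\in H^1_0\}$.}
\smallskip

\noindent
Theorem \ref{Neh} says that its analogue for a pair $X,Y$ holds if and only if
it holds uniformly for the forms $\sum c_\lambda f(\lambda)g(\lambda)$, where
$\lambda$ runs through a finite uniformly separated set. For these forms the
question involves positive functions only, so we obtain a criterion expressed
by geometric means of elements of $X$, $Y'$ and $M(X,Y)$. The proof combines a
stopping time argument with the corona theorem for $\ell^1$-valued data, due
to Kislyakov \cite{Kis}. The corona data are produced by a fixed point
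theorem, a device which Rutsky \cite{Rut} used in a related setting.

If bounded symbols are required, the test reduces to single points (Corollary
\ref{bdd}). For weighted Lorentz spaces it becomes a condition on the entropy
of the weight (Theorem \ref{Lor}). We also determine when the Banach envelope
of $H[Z]$ is the Hardy space of the envelope of $Z$. The answer to Question
5.8 of \cite{Les} is negative in general.

Section 5 is devoted to a refinement of the Nehari theorem. We write $\cB_n$
for the set of Blaschke products of degree at most $n$.

\smallskip\noindent
{\bf Adamyan--Arov--Krein theorem \cite{AAK}.} {\it For $b\in L^\infty$ the
singular values $s_0\ge s_1\ge\dots$ of $\Gamma_b$ on $H^2\times H^2$ are
$s_n=\inf_{B\in\cB_n}\dist_{L^\infty}(b,\bar BH^\infty_0)$.}
\smallskip

\noindent
Versions for Lebesgue spaces are due to Baratchart and Seyfert \cite{BS} and
Prokhorov \cite{Pro}, and there is earlier work of Le Merdy on Hankel
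operators on $H^p$. We claim no novelty for those spaces. Theorem \ref{AAK}
shows that the minimax form of this result holds for $X,Y$ precisely when $X$
factorizes $Y$. For sufficiency we apply the Borsuk--Ulam theorem to Blaschke
products, as in \cite{FM,BS}. Necessity is derived from Kashin's theorem on
Euclidean sections of $\ell^1_N$.

Two questions are not settled here. We do not describe the bounded Hankel
operators for the pairs for which the Nehari theorem fails. Also, the
necessity part of Theorem \ref{AAK} concerns minimax numbers, and is not
claimed for approximation numbers alone.

\section{Notions and notations}

Let $m$ be the normalized Lebesgue measure on $\T$, and put $|I|=m(I)$. The
letters $C$ and $c$ denote positive \emph{absolute} constants, which may
change from line to line. The harmonic measure of $z\in\D$ is
$d\omega_z=\pi_z\,dm$, where $\pi_z(\zeta)=(1-|z|^2)/|\zeta-z|^2$. For
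$0\le w\in L^1$ we put
\[
G_z(w)=\exp\int\log w\,d\omega_z .
\]
This quantity is multiplicative, increasing and concave in $w$. If
$\log w\in L^1$, then $G_z(w)=|O_w(z)|$, where $O_w$ is the outer function
with modulus $w$ and $O_w(0)>0$. In particular,
$G_z(\pi_\lambda)=(1-|\lambda|^2)/|1-\bar\lambda z|^2$. A \emph{weight} is a
positive function $w$ with $w,1/w\in L^\infty$.

By a \emph{Banach function space} (B.f.s.) we mean a Banach lattice $X$ of
measurable functions on $\T$ with the ideal and Fatou properties, such that
$L^\infty\subset X\subset L^1$. Its K\"othe dual $X'$ is again a B.f.s., and
$X''\equiv X$, where $\equiv$ indicates equality of norms. We put
$H[X]=X\cap H^1$ and $H_0[X]=X\cap H^1_0$.

Throughout the paper $X\subset Y$ are two B.f. spaces, and
\[
M=M(X,Y)=\{a: aX\subset Y\},\qquad Z=X\odot Y'=\{xy: x\in X,\ y\in Y'\}.
\]
The space $M$ carries the operator norm, and
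$\|h\|_Z=\inf\{\|x\|_X\|y\|_{Y'}:h=xy\}$. Both spaces lie between $L^\infty$
and $L^1$, but $Z$ is in general only quasi-normed. Lozanovskii's
factorization and duality theorems (\cite{Loz}; see also \cite{KLM}) give
\begin{equation}\label{Loz}
Y\odot Y'\equiv L^1,\qquad
\|h\|_Z^{1/2}=\sup\Big\{\int|huv|^{1/2}dm:\|u\|_{X'},\|v\|_Y\le1\Big\}.
\end{equation}
For $h\in L^\infty$ we have
\begin{equation}\label{wts}
\|h\|_Z=\inf\{\|x\|_X\|y\|_{Y'}: |h|\le xy,\ x,y\text{ weights}\}.
\end{equation}
Indeed, given $h=xy$, add a small $\varepsilon$ to $|x|$ and $|y|$ and then
truncate both at a level greater than $\varepsilon+\|h\|_\infty/\varepsilon$.

The norm of the Banach envelope of $Z$ is given on $L^\infty$ by
\[
\|h\|_\wedge=\inf\Big\{\sum_{j=1}^n\|w_j\|_Z:\ |h|\le\sum_{j=1}^n w_j,\
w_j\text{ weights}\Big\}.
\]
By monotone convergence and the identity $Y''\equiv Y$,
\begin{equation}\label{Mnorm}
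\|a\|_M=\sup\Big\{\int|a|w\,dm: w\text{ a weight},\ \|w\|_\wedge\le1\Big\}.
\end{equation}
Let $\kappa\in[1,\infty]$ be the least constant such that
$\|h\|_Z\le\kappa\|h\|_\wedge$ on $L^\infty$. Thus $\kappa=1$ when
$\|\cdot\|_Z$ is a norm.

One says that $X$ \emph{factorizes} $Y$ if $X\odot M=Y$. This is equivalent to
$\kappa<\infty$. Indeed, $Z$ has the Fatou property, so $\kappa<\infty$ means
that $Z=M'$. Since $M'\odot M=L^1=Y\odot Y'$, cancellation of a common factor
shows that each of the equalities $Z=M'$ and $X\odot M=Y$ is equivalent to
$X\odot Y'\odot M=L^1$. The cancellation argument is the one in
\cite[Lemma 5.2]{Les}, where symmetry plays no role; see also \cite{KLM,Sch}.

Norms of bilinear forms on $H^\infty\times H^\infty$ are always taken with
respect to $\|f\|_X\|g\|_{Y'}$. Writing $h=O_x\cdot(h/O_x)$ in \eqref{wts}, we
obtain
\begin{equation}\label{Gnorm}
\|\Gamma_b\|=\sup\Big\{\Big|\int bh\,dm\Big|:h\in H^\infty,\ \|h\|_Z\le1\Big\}
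\le\|b\|_M .
\end{equation}
Lemma \ref{HB}(a) below, applied to the norm of $Y'$, shows that
$\|\Gamma_b\|$ is the norm, computed on bounded functions, of the Hankel
operator
\[
H_b\colon H[X]\to Y/H_0[Y],\qquad H_bf=Y\cap(bf+H^1_0).
\]
For $b\in M$ this operator is defined on the whole of $H[X]$. When the Riesz
projection is bounded on $Y$, the quotient may be replaced by the
anti-analytic part of $Y$. In the rearrangement invariant case a reflection of
$\T$ then gives the operators $H[X]\to H[Y]$ of \cite{Les}.

\section{Preliminaries}

Our spaces need not be separable, so singular functionals have to be removed
from the Hahn--Banach theorem.

\begin{lemma}\label{HB}
Let $\|\cdot\|_*$ be a lattice norm on $L^\infty$.
\begin{enumerate}
\item[(a)] If $b\in L^1$ and $|\int bh\,dm|\le\|h\|_*$ for all
$h\in H^\infty$, then there is $a\in b+H^1_0$ with $\int|a|w\,dm\le\|w\|_*$
for all weights $w$.
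\item[(b)] If $\mu$ is a finitely supported positive measure on $\D$ and
$\int G_z(w)\,d\mu(z)\le\|w\|_*$ for all weights $w$, then there is
$0\le\psi\in L^1$ such that, for all weights $w$,
\[
\int G_z(w)\,d\mu(z)\le\int w\psi\,dm\le\|w\|_* .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be a functional on $L^\infty$ with $|L(h)|\le\|h\|_*$. By the
Yosida--Hewitt decomposition, $L(h)=\int ah\,dm+L_s(h)$, where $a\in L^1$ and
there are sets $E_n$ with $m(E_n)\to0$ such that $L_s(h)=L_s(h\chi_{E_n})$ for
all $n$ and $h$. Testing $L$ on functions vanishing on $E_n$ gives
$\int|a|w\,dm\le\|w\|_*$.

Choose $\varepsilon_n\to0$ with $m(E_n)\log^2\varepsilon_n\to0$. Let $u_n$ be
equal to $\varepsilon_n$ on $E_n$ and to $1$ elsewhere. Then $O_{u_n}\to1$
boundedly in measure, and both $L(hO_{u_n})$ and $L(hu_n)$ tend to
$\int ah\,dm$.

For (a), let $L$ extend the functional $h\mapsto\int bh\,dm$ from $H^\infty$.
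Then $\int bh\,dm=\lim L(hO_{u_n})=\int ah\,dm$ for $h\in H^\infty$.

For (b), the Mazur--Orlicz sandwich theorem provides a real functional
$L\le\|\cdot\|_*$ which majorizes the concave function
$w\mapsto\int G_z(w)\,d\mu$ on the cone of weights. Apply this inequality to
$wu_n$, let $n\to\infty$ and put $\psi=a$.
\end{proof}

For an arc $I$ let $S(I)=\{r\zeta:\zeta\in I,\ 1-|I|\le r<1\}$ and
$S^+(I)=\{z\in S(I):1-|z|>|I|/2\}$. The sets $S^+(I)$ with $I$ dyadic form a
partition of $\D$. For a positive measure $\sigma$ on $\D$ put
$[\sigma]=\sup_I\sigma(S(I))/|I|$. We use the following standard facts (see
\cite[Chapters I, II, VI, VII]{Gar}). The number $[\sigma]$ is comparable with
the same supremum over dyadic arcs, and with
$\sup_\lambda\int G_z(\pi_\lambda)\,d\sigma(z)$. For $u\ge0$,
\begin{equation}\label{Carl}
\int G_z(u)\,d\sigma\le\int\Big(\int u^{1/2}d\omega_z\Big)^2d\sigma
\le C[\sigma]\,\|u\|_1 ,
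\end{equation}
and $\sigma\{z:\int u\,d\omega_z>t\}\le C[\sigma]\|u\|_1/t$.

Let $\rho(z,\lambda)=|z-\lambda|/|1-\bar\lambda z|$. We call a finite set
$\Lambda\subset\D$ \emph{separated} if
\[
\prod_{\lambda'\in\Lambda\setminus\{\lambda\}}\rho(\lambda,\lambda')\ge\frac12
\qquad\text{for all }\lambda\in\Lambda .
\]
By Carleson's theorem, such a set satisfies
$[\sum_\Lambda(1-|\lambda|)\delta_\lambda]\le C$, and any unimodular values on
it are taken by some $\phi\in H^\infty$ with $\|\phi\|_\infty\le C$.

\begin{lemma}\label{geom}
\begin{enumerate}
\item[(a)] A finite sequence $(z_i)$ with $[\sum(1-|z_i|)\delta_{z_i}]\le K$,
$K\ge1$, splits into at most $CK$ separated sets.
\item[(b)] If $\lambda\in S^+(I)$ and $u\ge0$, then
\[
\sigma\Big\{z\in S(I):\int u\,d\omega_z>t\Big\}
\le \frac{C[\sigma]\,|I|}{t}\int u\,d\omega_\lambda .
\]
\item[(c)] If $\Lambda$ is a separated set of $N$ points and $B$ is a Blaschke
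product of degree at most $N/2$, then $\sum_\Lambda|B(\lambda)|\ge cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The symmetric matrix $t_{ij}=1-\rho(z_i,z_j)^2$ has row sums at most $CK$.
Colour the indices with $\lceil2CK\rceil$ colours so as to minimize the sum of
$t_{ij}$ over pairs $i\ne j$ of the same colour. Recolouring one index $i$
cannot lower this sum. Hence $\sum t_{ij}\le1/2$, where $j\ne i$ runs through
the class of $i$. The corresponding product of the numbers $1-t_{ij}$ is at
least $1/2$.

(b) On the concentric arc $3I$ we have $\pi_\lambda\ge c/|I|$, so
$\|u\chi_{3I}\|_1\le C|I|\int u\,d\omega_\lambda$ and the weak type inequality
applies to $u\chi_{3I}$. Off $3I$ we have $\pi_z\le C\pi_\lambda$ for
$z\in S(I)$, so Chebyshev's inequality on $S(I)$ handles the remaining part.

(c) Each zero of $B$ is at $\rho$-distance less than $1/4$ from at most one
point of $\Lambda$. Deleting these points leaves a set $\Lambda_0$ of at least
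$N/2$ points. We have
\[
\sum_{\lambda\in\Lambda_0}\log\frac1{|B(\lambda)|}
\le C\sum_{B(z)=0}\ \sum_{\lambda\in\Lambda}\big(1-\rho(z,\lambda)^2\big)\le CN,
\]
and Jensen's inequality finishes the proof.
\end{proof}

Finally, we quote two deeper results.

\begin{theorem}[Kislyakov \cite{Kis}; the estimate is in \cite{Rut}]
\label{corona}
If $g_1,\dots,g_n\in H^\infty$ and $0<\delta\le\sum|g_j|\le1$ in $\D$, then
there are $h_j\in H^\infty$ with $\sum g_jh_j=1$ and
$\max_j\|h_j\|_\infty\le C\delta^{-C}$. The bound does not depend on $n$.
\end{theorem}

\begin{theorem}[Kashin \cite{Kas}]\label{Kashin}
For $N\ge4$ there is a subspace of $\C^N$ of codimension at most $N/4$ on
which $\|\xi\|_{\ell^2}\le CN^{-1/2}\|\xi\|_{\ell^1}$.
\end{theorem}

\section{Symbols of Hankel operators}

For $b\in L^1$ put $d_0(b)=\inf\{\|a\|_M: a-b\in H^1_0\}$. By \eqref{Gnorm},
$\|\Gamma_b\|\le d_0(b)$.

\begin{theorem}[General Nehari theorem]\label{Neh}
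For B.f. spaces $X\subset Y$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] Every bounded Hankel form $\Gamma_b$ has a symbol in $M(X,Y)$.
\item[(ii)] There is $N$ such that $d_0(b)\le N\|\Gamma_b\|$ for all
$b\in L^1$.
\item[(iii)] There is $T$ such that $d_0(b)\le T\|\Gamma_b\|$ whenever
$\Gamma_b(f,g)=\sum_{\Lambda}c_\lambda f(\lambda)g(\lambda)$ with $\Lambda$
separated and $c_\lambda\in\C$.
\item[(iv)] There is $T'$ with the following property. If $\Lambda$ is
separated, $c_\lambda\ge0$, and
\begin{equation}\label{test}
\sum_{\lambda\in\Lambda}(1-|\lambda|)\,c_\lambda\,G_\lambda(x)G_\lambda(y)
\le\|x\|_X\|y\|_{Y'}
\end{equation}
for all weights $x,y$, then there is $\psi\ge0$ with $\|\psi\|_{M(X,Y)}\le T'$
and $G_\lambda(\psi)\ge c_\lambda$ for all $\lambda\in\Lambda$.
\end{enumerate}
The best constants satisfy $T\le N\le CT^C$.
\end{theorem}

In the rest of this section $\mu$ denotes a finitely supported positive
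measure on $\D$. Taking suprema over weights, we put
\[
\gamma(\mu)=\sup_{\|w\|_Z\le1}\int G_z(w)\,d\mu,\qquad
\gamma^\wedge(\mu)=\sup_{\|w\|_\wedge\le1}\int G_z(w)\,d\mu .
\]
Since $Z\subset L^1$, we have $\gamma\le\gamma^\wedge<\infty$. The proof of
the theorem goes through the condition
\begin{equation}\label{star}
\gamma^\wedge(\mu)\le T\gamma(\mu)\quad
\text{for all $\mu$ with separated support}
\end{equation}
and rests on two lemmas, which we prove afterwards.

\begin{lemma}\label{stop}
If \eqref{star} holds, then $\gamma^\wedge(\mu)\le CT^C\gamma(\mu)$ for all
$\mu$.
\end{lemma}

\begin{lemma}\label{decomp}
Suppose that $\gamma^\wedge(\mu)\le K\gamma(\mu)$ for all $\mu$. Then every
$F\in H^\infty$ with $\|F\|_\wedge<1$ is the weak$^*$ limit of a bounded
sequence of finite sums $\sum F_j$, where $F_j\in H^\infty$ and
$\sum\|F_j\|_Z\le CK^C$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Neh}]
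We have $\|b\|_{L^1/H^1_0}\le\|1\|_Z\|\Gamma_b\|$, so the bounded Hankel forms
constitute a Banach space. Thus (i) and (ii) are equivalent by the open
mapping theorem. Clearly (ii) implies (iii).

Assume (iii). Given $\mu=\sum\mu_\lambda\delta_\lambda$ with separated support
and a weight $w$, put $c_\lambda=\mu_\lambda|O_w(\lambda)|/O_w(\lambda)$. The
corresponding form $\Gamma_b$ has norm at most $\gamma(\mu)$. By
\eqref{Mnorm},
\[
\int G_z(w)\,d\mu=\int bO_w\,dm\le d_0(b)\|w\|_\wedge
\le T\gamma(\mu)\|w\|_\wedge .
\]
This proves \eqref{star}.

Assume \eqref{star}. The two lemmas and \eqref{Gnorm} give
\[
\Big|\int bF\,dm\Big|\le CT^C\|\Gamma_b\|\,\|F\|_\wedge,\qquad F\in H^\infty .
\]
Now (ii) follows from Lemma \ref{HB}(a) and \eqref{Mnorm}.

It remains to compare (iv) with \eqref{star}. Put
$\mu=\sum(1-|\lambda|)c_\lambda\delta_\lambda$. By \eqref{wts}, inequality
\eqref{test} means that $\gamma(\mu)\le1$. If $\psi$ is as in (iv), then
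\eqref{Carl} gives
\[
\int G_z(w)\,d\mu\le\sum(1-|\lambda|)G_\lambda(\psi w)
\le C\int\psi w\,dm\le CT'\|w\|_\wedge .
\]
Conversely, let $\gamma^\wedge(\mu)\le T$. Apply Lemma \ref{HB}(b) and add a
small positive constant to the resulting function. We obtain $\psi$, bounded
away from zero, with $\|\psi\|_M\le2T$ and
$\int G_z(w)\,d\mu\le\int w\psi\,dm$. By monotonicity this inequality holds
for all bounded $w\ge0$. The choice $w=\pi_\lambda/\psi$ gives
$c_\lambda\le2G_\lambda(\psi)$, so (iv) holds with $2\psi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stop}]
Let $\gamma^\wedge(\mu)=1$. As above, there is $\psi\in L^1$, bounded away
from zero, such that
\[
\int G_z(w)\,d\mu\le\int w\psi\,dm\le2\|w\|_\wedge
\]
for all bounded $w\ge0$. Put $d\sigma=d\mu/G_z(\psi)$. Taking
$w=\pi_\lambda/\psi$ we see that $[\sigma]\le C$. Choose a weight $\Phi$ with
$\|\Phi\|_\wedge\le1$ and $\int G_z(\Phi)\,d\mu\ge1/2$. The function
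$f=\Phi\psi$ satisfies
\[
\|f\|_1\le2,\qquad\int G_z(f)\,d\sigma\ge1/2 .
\]

\emph{Step 1. Selection of a separated set.}
For $n\in\Z$ let $\mathcal I_n$ consist of the maximal dyadic arcs $I$ for
which $S^+(I)$ contains a point $\lambda$ with $G_\lambda(f)>2^n$. Fix one
such point $\lambda_{n,I}$. The nontangential maximal theorem for $O_f\in H^1$
gives
\[
\sum_n2^n\sum_{I\in\mathcal I_n}|I|\le C .
\]
The sets
\[
R_{n,I}=\{z\in S(I):2^n<G_z(f)\le2^{n+1}\},\qquad n\in\Z,\ I\in\mathcal I_n,
\]
form a partition of $\D$, so $\sum2^{n+1}\sigma(R_{n,I})\ge1/2$.

Call $(n,I)$ \emph{heavy} if $\sigma(R_{n,I})\ge\eta|I|$. There are finitely
many heavy pairs. For a sufficiently small absolute $\eta>0$ the other pairs
contribute at most $1/4$ to the last sum. Since $\sigma(R_{n,I})\le C|I|$, it
follows that
\[
\sum_{\text{heavy}}|I|\,G_{\lambda_{n,I}}(f)\ge\sum_{\text{heavy}}2^n|I|\ge c .
\]
For each dyadic arc $J$, disjointness of the sets $R_{n,I}$ gives
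\[
\sum_{\text{heavy},\ I\subset J}|I|\le\sigma(S(J))/\eta\le C|J| .
\]
By Lemma \ref{geom}(a), the points $\lambda_{n,I}$ of the heavy pairs split
into at most $C$ separated sets. One of them, say $\Lambda$, satisfies
\begin{equation}\label{sel}
\sum_{\lambda\in\Lambda}|I_\lambda|\,G_\lambda(f)\ge c .
\end{equation}
Here and below $I_\lambda$ and $R_\lambda$ are the arc and the set which
correspond to $\lambda$.

\emph{Step 2. Use of the hypothesis.}
Let $\nu=\sum_\Lambda|I_\lambda|G_\lambda(\psi)\delta_\lambda$. By
\eqref{sel}, $\gamma^\wedge(\nu)\ge\int G_z(\Phi)\,d\nu\ge c$. Hence
\eqref{star} yields a weight $w$ with $\|w\|_Z\le1$ such that $h=w\psi$
satisfies
\[
\|h\|_1\le2,\qquad\sum_\Lambda|I_\lambda|\,G_\lambda(h)\ge c/T .
\]
Put $v_\lambda=(\int h^{1/2}d\omega_\lambda)^2$. By \eqref{Carl},
$\sum|I_\lambda|v_\lambda\le C$. Let $L\ge2$ be a sufficiently large absolute
multiple of $T$, and let
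$\Lambda_1=\{\lambda\in\Lambda:v_\lambda\le LG_\lambda(h)\}$. Then
\begin{equation}\label{good}
\sum_{\lambda\in\Lambda_1}|I_\lambda|\,G_\lambda(h)\ge c/T .
\end{equation}

\emph{Step 3. Return to $\mu$.}
Fix $\lambda\in\Lambda_1$ and put $u=\log h-\log G_\lambda(h)$. Then
$\int u\,d\omega_\lambda=0$ and $\int e^{u/2}d\omega_\lambda\le\sqrt L$.
Jensen's inequality gives
\[
\int u^-d\omega_\lambda=\int u^+d\omega_\lambda\le2\log(1+\sqrt L).
\]
Apply Lemma \ref{geom}(b) to $u^-$, with $t$ a large absolute multiple of
$\log L$. We find that $G_z(h)\ge L^{-C}G_\lambda(h)$ for all
$z\in S(I_\lambda)$ outside a set of $\sigma$-measure at most
$\eta|I_\lambda|/2$. Since $\sigma(R_\lambda)\ge\eta|I_\lambda|$,
\[
\int_{R_\lambda}G_z(h)\,d\sigma\ge cL^{-C}|I_\lambda|\,G_\lambda(h).
\]
The sets $R_\lambda$ are disjoint, so \eqref{good} gives
\[
\gamma(\mu)\ge\int G_z(w)\,d\mu=\int G_z(h)\,d\sigma\ge cT^{-C}.\qedhere
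\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{decomp}]
Take a weight $w_0\ge|F|$ with $\|w_0\|_\wedge\le1$. Fix $r<1$, and let $E$ be
a finite $(1-r)/(8K)$-net in the disc $\{|z|\le r\}$. The function $\gamma$ is
positive and continuous on the simplex $\Delta$ of probability measures on
$E$. By compactness, there are weights $w_1,\dots,w_n$ with $\|w_j\|_Z\le1$
such that
\[
\gamma(\mu)\le2\max_{1\le j\le n}\int G_z(w_j)\,d\mu,\qquad\mu\in\Delta .
\]
Let $\Sigma$ be the simplex of probability vectors $t=(t_1,\dots,t_n)$, and
put $\Phi_t=w_0+\sum t_jw_j$. Since $\|\Phi_t\|_\wedge\le2$,
\[
\int G_z(\Phi_t)\,d\mu\le4K\max_{1\le j\le n}\int G_z(w_j)\,d\mu,
\qquad\mu\in\Delta .
\]
By von Neumann's minimax theorem, the convex set
\[
\mathcal T(t)=\Big\{s\in\Sigma:\ G_z(\Phi_t)\le4K\sum_j s_jG_z(w_j)
\text{ for all }z\in E\Big\}
\]
is nonempty. The graph of $\mathcal T$ is closed, so Kakutani's theorem gives
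a point $t\in\mathcal T(t)$.

For this $t$ put $g_j=t_jO_{w_j}/O_{\Phi_t}$. Then $\sum|g_j|\le1$ on $\T$,
and therefore in $\D$. Cauchy's estimate, applied to the sums
$\sum\varepsilon_jg_j$ with $|\varepsilon_j|=1$, gives
\begin{equation}\label{Cauchy}
\sum_j|g_j'(z)|\le(1-|z|)^{-1}.
\end{equation}
The fixed point property says that $\sum|g_j|\ge1/(4K)$ on $E$. By
\eqref{Cauchy}, $\sum|g_j|\ge1/(8K)$ on the whole disc $\{|z|\le r\}$. Theorem
\ref{corona} now provides $h_j\in H^\infty$ with
\[
\sum_jh_j(z)g_j(rz)=1\quad(z\in\D),\qquad\|h_j\|_\infty\le CK^C .
\]

Put $F_j=Fh_jg_j$. Since $|F|\le\Phi_t$, we have $|F_j|\le CK^Ct_jw_j$ on
$\T$. Thus $\sum\|F_j\|_Z\le CK^C$. Moreover,
$\|\sum F_j\|_\infty\le CK^C\|F\|_\infty$, and by \eqref{Cauchy}
\[
\Big|\sum_jF_j(z)-F(z)\Big|\le CK^C\|F\|_\infty\sum_j|g_j(z)-g_j(rz)|
\le CK^C\|F\|_\infty\frac{1-r}{1-|z|}.
\]
Letting $r\to1$ along a sequence, we get bounded pointwise convergence in
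$\D$, and hence weak$^*$ convergence.
\end{proof}

We turn to applications. Let $e_X(z)$ be the norm of evaluation at $z\in\D$ on
$H[X]$. By truncation, $e_X(z)$ is the supremum of $G_z(x)$ over weights $x$
with $\|x\|_X\le1$.

\begin{corollary}\label{bdd}
Let $X\subset Y$ be B.f. spaces. Every bounded Hankel form has a symbol in
$L^\infty$ if and only if
\begin{equation}\label{point}
\sup_{z\in\D}\ e_Y(z)/e_X(z)<\infty .
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{Loz}, $e_Y(z)e_{Y'}(z)=(1-|z|^2)^{-1}$. The form $f(z)g(z)$ has norm
$e_X(z)e_{Y'}(z)$, and each of its symbols has $L^\infty$-norm at least
$(1-|z|^2)^{-1}$. Necessity therefore follows from the open mapping theorem.

Conversely, let $e_Y\le Ke_X$. Keeping a single term in \eqref{test}, we get
$c_\lambda\le2K$. So condition (iv) holds with a constant function $\psi$, and
every bounded form has a symbol $a\in M$. For $\psi=|a|+1$ we have
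$G_z(\psi)e_X(z)\le\|\psi\|_Me_Y(z)$. Thus $O_\psi$ is bounded in $\D$, and
$a\in L^\infty$.
\end{proof}

Let $L^{p,r}(v)$ be the Lorentz space over the measure $v\,dm$. Its norm is
equivalent to $\|x\|_{p,r}=\|t^{1/p}x^*(t)\|_{L^r(dt/t)}$, where $x^*$ is the
decreasing rearrangement with respect to $v\,dm$. For $v=1$ the next result
covers the case omitted from \cite[Theorem 5.11(b)]{Les}.

\begin{theorem}\label{Lor}
Let $1<p<\infty$, $1\le r<s\le\infty$ and $1\le v\in L^1$. Put $X=L^{p,r}(v)$,
$Y=L^{p,s}(v)$ and $E_k=\{2^k\le v<2^{k+1}\}$. Every bounded Hankel form has a
bounded symbol if and only if
\begin{equation}\label{entropy}
\sup_{z\in\D}\ \sum_k\omega_z(E_k)\log\frac1{\omega_z(E_k)}<\infty .
\end{equation}
\end{theorem}

\begin{proof}
Fix $z$, and let $g=\pi_z/v$ be the density of $\omega_z$ with respect to
$v\,dm$. Then $g^*$ is a bounded probability density on a finite interval. Put
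\[
A=-\frac1p\int g^*(t)\log t\,dt,\qquad
\mathcal E=-\int g^*(t)\log\big(tg^*(t)\big)\,dt .
\]
We first show that, uniformly in $z$,
\begin{equation}\label{eLor}
\log e_{L^{p,q}(v)}(z)=A-\mathcal E/q+O(1),\qquad q\in\{r,s\}.
\end{equation}
Let $q<\infty$. The Hardy--Littlewood inequality gives
\[
\log G_z(x)\le\int g^*\log x^*\,dt
=A-\frac{\mathcal E}q+\frac1q\int g^*\log\frac{t^{q/p-1}(x^*)^q}{g^*}\,dt .
\]
By Jensen's inequality the last term is at most $\log\|x\|_{p,q}$. For the
opposite estimate take $x$ ordered in the same way as $g$, with
\[
x^*(t)^q=2\int_{t/2}^\infty\tau^{-q/p}g^*(\tau)\,d\tau\ge t^{1-q/p}g^*(t).
\]
Then the Hardy--Littlewood inequality is an equality, the last term is
nonnegative, and $\|x\|_{p,q}=O(1)$ by Fubini's theorem. For $q=\infty$ the
extremal choice is $x^*=t^{-1/p}$. This proves \eqref{eLor}. By Corollary
\ref{bdd}, it remains to show that $\mathcal E$ differs from the sum in
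\eqref{entropy} by a bounded quantity.

Let $p_k=\omega_z\{2^k\le g<2^{k+1}\}$ and $\mathcal H=-\sum p_k\log p_k$. The
interval $J_k$ on which $2^k\le g^*<2^{k+1}$ satisfies
$2^k|J_k|\le p_k\le2^{k+1}|J_k|$. For $t\in J_k$ we have
\[
2^k(t-\inf J_k)\le tg^*(t)\le\beta_k:=2\sum_{l\ge k}2^{k-l}p_l .
\]
Integrating the logarithm of the first inequality gives
$\mathcal E\le\mathcal H+C$. Since $\sum\beta_k=4$, the second one and
Jensen's inequality give
$\mathcal E\ge-\sum p_k\log\beta_k\ge\mathcal H-\log4$.

Finally, $\mathcal H$ and the sum in \eqref{entropy} are the entropies of
$\lfloor\log_2g\rfloor$ and $\lfloor\log_2v\rfloor$ with respect to
$\omega_z$. The sum of these two variables differs from
$\lfloor\log_2\pi_z\rfloor$ by $0$ or $1$. The last variable has bounded
entropy, because $\omega_z\{\pi_z<2^{-n}\max\pi_z\}\le C2^{-n/2}$.
Subadditivity of entropy completes the proof.
\end{proof}

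Condition \eqref{entropy} holds if $\log v\in BMO$, since an integer-valued
random variable with bounded mean deviation has bounded entropy. It fails for
the following function. Take disjoint arcs $I_n$ with $|I_n|=4^{-n}$, let $v$
take the values $2,4,\dots,2^n$ on $n$ equal parts of $I_n$, and put $v=1$
elsewhere.

Lemmas \ref{stop} and \ref{decomp} do not use the product structure of $Z$.
They therefore give the following criterion, in which ${}^\wedge$ denotes the
Banach envelope.

\begin{corollary}\label{env}
Let $Z$ be any order continuous quasi-Banach function space with
$L^\infty\subset Z\subset L^1$. Then $H[Z]^\wedge=H[Z^\wedge]$ if and only if
\eqref{star} holds for some $T$.
\end{corollary}

\begin{proof}
Multiplication by outer functions with modulus $\min(1,n/|F|)$ shows that
$H^\infty$ is dense in both spaces. So the equality means that the norm of
$H[Z]^\wedge$ is dominated on $H^\infty$ by a multiple of $\|\cdot\|_\wedge$.
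Applied to $O_w$, this gives \eqref{star}.

Conversely, assume \eqref{star}. By Mazur's theorem, convex combinations of
the sums from Lemma \ref{decomp} converge to $F$ boundedly in measure. By
order continuity they converge in $Z$, which gives the required bound.
\end{proof}

\begin{example}
Let $t_n=2^{-n^2}$ and $\varphi(t)=\inf_n(\sqrt{t_n}+t/\sqrt{t_n})$. This
function is concave, and $\varphi(t)\ge2\sqrt t$ with equality at each $t_n$.
On the other hand, $\varphi(t)/\sqrt t\to\infty$ along the points
$t=\sqrt{t_nt_{n+1}}$. Let $Y=L^2$, and let $X\subset Y$ be the Lorentz space
with the norm $\int_0^1x^*d\varphi$. Testing on sets of measure $t_n$ shows
that $M(X,Y)=L^\infty$. However,
\[
e_X(z)\le\|\pi_z\|_{X'}\le2/\varphi(1-|z|),\qquad e_Y(z)=(1-|z|^2)^{-1/2},
\]
so \eqref{point} fails. Hence condition (i) of Theorem \ref{Neh} fails, and so
does \eqref{star}. By Corollary \ref{env}, the separable rearrangement
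invariant space $Z=X\odot L^2\subset L^1$ satisfies
$H[Z]^\wedge\ne H[Z^\wedge]$. This answers \cite[Question 5.8]{Les}.
\end{example}

\section{Approximation of Hankel operators}

For $b\in L^1$ let $a_n(b)$ be the distance from $\Gamma_b$ to the bilinear
forms of rank at most $n$, and let $a^H_n(b)$ be its distance to the Hankel
forms \eqref{form} of rank at most $n$. Put also
\begin{align*}
d_n(b)&=\inf\{\|a\|_M:\ a-b\in\bar BH^1_0,\ B\in\cB_n\},\\
s_{j,k}(b)&=\inf\big\{\|\Gamma_b|_{E\times F}\|:\
\operatorname{codim}E\le j,\ \operatorname{codim}F\le k\big\},
\end{align*}
where $E$ and $F$ are linear subspaces of $H^\infty$. Thus $d_n$ is the error
of best meromorphic approximation in $M$, and the $s_{j,k}$ are the minimax
numbers of the form. A sum of $j+k$ forms of rank one vanishes on some
$E\times F$ as above. A symbol from $\bar BH^1_0$ gives a form of rank at most
$\deg B$. Consequently,
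\begin{equation}\label{chain}
s_{j,k}(b)\le a_{j+k}(b)\le a^H_{j+k}(b)\le d_{j+k}(b).
\end{equation}

\begin{theorem}[General Adamyan--Arov--Krein theorem]\label{AAK}
For B.f. spaces $X\subset Y$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $X$ factorizes $Y$.
\item[(ii)] There is $K$ such that $d_{j+k}(b)\le Ks_{j,k}(b)$ for all
$b\in L^1$ and $j,k\ge0$.
\item[(iii)] There is $K$ such that $a^H_{2n}(b)\le Ks_{n,n}(b)$ for all
rational $b\in L^1$ and $n\ge0$.
\end{enumerate}
In both cases the best constant satisfies $c\kappa\le K\le\kappa$. In
particular, if $\|\cdot\|_{X\odot Y'}$ is a norm, then the four numbers in
\eqref{chain} are equal.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $n=j+k$ and $0<d<d_n(b)$, and fix subspaces $E,F$ of
codimensions at most $j,k$. Let $\mathbb S\cong S^{2n+1}$ be the Euclidean
unit sphere in the space of polynomials of degree at most $n$. For
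$p\in\mathbb S$ let $B_p=p/O_{|p|}\in\cB_n$ be the inner factor of $p$. Then
$B_{-p}=-B_p$. Factoring $p$ into linear factors shows that the functions
$\log|p|$ are bounded in $L^3$. Hence $\log|p|$ and its conjugate function
depend continuously on $p$ in $L^2$, and $p\mapsto B_p$ is continuous in
measure.

For each $p$ there is $h\in H^\infty$ with $\|h\|_\wedge<1$ and
$\re\int bB_ph\,dm>d$. Otherwise Lemma \ref{HB}(a) would give
$a\in bB_p+H^1_0$ with $\|a\|_M\le d$, and $\bar B_pa$ would contradict
$d<d_n(b)$. The same $h$ works in a neighbourhood of $p$. A finite partition
of unity therefore yields a norm continuous map $p\mapsto h_p\in H^\infty$
with
\[
\|h_p\|_\wedge<1,\qquad\re\int bB_ph_p\,dm>d .
\]
Replacing $h_p$ by $(h_p-h_{-p})/2$, we make this map odd.

Next we factor $h_p$ continuously. For $q\in\mathbb S$ we have
$\|h_q\|_Z<\kappa$. By \eqref{wts} there are weights $x,y$ with $\|x\|_X\le1$
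and $\|y\|_{Y'}\le\kappa$ such that $|h_p|\le xy$ for all $p$ near $\pm q$.
Take finitely many such pairs $x_i,y_i$ and a subordinate partition of unity
$(\phi_i)$ consisting of even functions. Put
\[
x_p=\prod_ix_i^{\phi_i(p)},\qquad f_p=B_pO_{x_p},\qquad g_p=h_p/O_{x_p}.
\]
Then $|g_p|\le\prod_iy_i^{\phi_i(p)}$, and the inequality between the
arithmetic and geometric means gives
\begin{equation}\label{fg}
\|f_p\|_X\le1,\qquad\|g_p\|_{Y'}\le\kappa,\qquad\re\Gamma_b(f_p,g_p)>d .
\end{equation}
Both $f_p$ and $g_p$ are odd in $p$, uniformly bounded, and continuous in
measure.

The functionals defining $E$ and $F$ need not respect convergence in measure,
so one more averaging is needed. By dominated convergence the function
$\Gamma_b(f_p,g_q)$ is continuous on $\mathbb S\times\mathbb S$. Thus there is
$\varepsilon>0$ such that its real part exceeds $d$ whenever
$|p-q|<2\varepsilon$. Take a finite partition of unity $(\theta_i)$, with
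$\theta_i$ supported in the open $\varepsilon$-neighbourhood of a point $p_i$.
Put
\[
\tilde f_p=\frac12\sum_i\big(\theta_i(p)f_{p_i}+\theta_i(-p)f_{-p_i}\big),
\]
and define $\tilde g_p$ in the same way. These are convex combinations of
$f_q$ and of $g_q$, respectively, with $|q-p|<\varepsilon$. So they still
satisfy \eqref{fg}. They are odd and continuous in $p$, with values in a
finite-dimensional space.

The map $p\mapsto(\tilde f_p+E,\ \tilde g_p+F)$ sends $S^{2n+1}$ to a space of
real dimension at most $2n$. By the Borsuk--Ulam theorem it vanishes at some
point. Hence $\|\Gamma_b|_{E\times F}\|\ge d/\kappa$, and (ii) holds with
$K=\kappa$.

\smallskip
(ii)$\Rightarrow$(iii) follows from \eqref{chain}.

\smallskip
(iii)$\Rightarrow$(i). Let $\Phi=\sum t_iw_i$ be a convex combination of
weights with $\|w_i\|_Z\le1$. We have to show that $\|\Phi\|_Z\le CK$. In
\eqref{Loz} it is enough to use weights $u,v$. So fix weights with
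$\|u\|_{X'},\|v\|_Y\le1$ and put
\[
\theta=(\Phi uv)^{1/2},\qquad D=\int\theta\,dm .
\]
Our goal is the estimate $D^2\le CK$.

By the theorems of Lebesgue, Fatou and Egorov, there is a set $A\subset\T$
with $\int_A\theta\,dm\ge D/2$ and a number $\delta>0$ with the following
property. If $I$ is an arc centred at $\zeta\in A$, $|I|<\delta$ and
$z=(1-|I|)\zeta$, then
\[
\int_{5I}\theta\,dm\le10\,\theta(\zeta)|I|,\qquad
G_z(\theta)\ge\frac{\theta(\zeta)}2,\qquad
\sum_it_iG_z(w_i)\ge\frac{G_z(\Phi)}2 .
\]
For small $\varepsilon>0$ consider the arcs centred at the points $\zeta\in A$
with $|I|=\varepsilon/\theta(\zeta)$. Vitali's lemma gives a finite disjoint
subfamily whose fivefold dilates cover $A$. It has at least
$D/(20\varepsilon)$ members. Since these arcs are disjoint, Lemma
\ref{geom}(a) applies to the corresponding points $z$ with an absolute
constant. We obtain a separated set $\Lambda$ of $N\ge cD/\varepsilon$ points
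such that
\begin{equation}\label{pts}
(1-|\lambda|)^2\sum_it_iG_\lambda(uvw_i)
\ge\frac12(1-|\lambda|)^2G_\lambda(\theta)^2\ge\frac{\varepsilon^2}8,
\qquad\lambda\in\Lambda .
\end{equation}
We may assume that $N\ge4$. Put $n=\lfloor N/4\rfloor$ and consider the Hankel
form
\[
\Gamma_b(f,g)=\sum_{\lambda\in\Lambda}(1-|\lambda|)^2
(O_uf)(\lambda)\,(O_vg)(\lambda),
\]
which has a rational symbol.

The vectors $\xi=((1-|\lambda|)(O_uf)(\lambda))_\lambda$ and
$\xi'=((1-|\lambda|)(O_vg)(\lambda))_\lambda$ satisfy, by \eqref{Carl},
\[
\|\xi\|_{\ell^1}\le C\int u|f|\,dm\le C\|f\|_X,\qquad
\|\xi'\|_{\ell^1}\le C\|g\|_{Y'} .
\]
Requiring both vectors to belong to the subspace from Theorem \ref{Kashin}
imposes at most $n$ linear conditions on each of $f$ and $g$. The
Cauchy--Schwarz inequality then gives
\begin{equation}\label{up}
s_{n,n}(b)\le C/N .
\end{equation}

Now let $\Gamma$ be a Hankel form of rank at most $2n$. By Kronecker's
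theorem, $\Gamma$ vanishes on $BH^\infty\times H^\infty$ for some
$B\in\cB_{2n}$. Apply \eqref{Gnorm} to $\Gamma_b-\Gamma$ and the function
$h=B\phi\,O_{w_i}$. Here $\phi\in H^\infty$, $\|\phi\|_\infty\le C$, takes the
unimodular values on $\Lambda$ which make all terms of the resulting sum
nonnegative. We get
\[
C\|\Gamma_b-\Gamma\|\ge
\sum_{\lambda\in\Lambda}(1-|\lambda|)^2G_\lambda(uvw_i)\,|B(\lambda)| .
\]
Average over $i$ with the coefficients $t_i$, and use \eqref{pts} and Lemma
\ref{geom}(c). This yields $a^H_{2n}(b)\ge cN\varepsilon^2$. Together with
\eqref{up} and (iii) it gives $(N\varepsilon)^2\le CK$, and so $D^2\le CK$.
\end{proof}

Since $X\odot X'\equiv L^1$ and $M(X,X)\equiv L^\infty$, the case $X=Y$
requires no assumptions on the space.

\begin{corollary}
Let $X$ be any B.f.s. and $b\in L^\infty$. The approximation, Gelfand and
Kolmogorov numbers of $H_b\colon H[X]\to X/H_0[X]$ all coincide with the
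singular values of $\Gamma_b$ on $H^2\times H^2$. In particular, they do not
depend on $X$.
\end{corollary}

\begin{proof}
Index these numbers from $0$. The $n$th Gelfand number is at least
$s_{n,0}(b)$, and the $n$th Kolmogorov number is at least $s_{0,n}(b)$. Both
are bounded by the $n$th approximation number, which is at most $d_n(b)$. By
Theorem \ref{AAK} with $\kappa=1$, all of them are equal to $d_n(b)$. This
number is the same for $X$ as for $L^2$.
\end{proof}

Our last example shows that the two main theorems describe different classes
of pairs.

\begin{example}
Let $X=L^{p,r}$ and $Y=L^{p,s}$, where $1<p<\infty$ and $1\le r<s\le\infty$.
The Nehari theorem holds for this pair, by Theorem \ref{Lor} with $v=1$. On
the other hand, $M(X,Y)=L^\infty$ and $X\ne Y$, so $X$ does not factorize $Y$.
Hence the Adamyan--Arov--Krein minimax formula fails for this pair, even up to
a constant.
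\end{example}

\end{document}
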